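\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{Single-sum representation and uniform high-energy form of the photon
polarization operator in a constant magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The one-loop polarization operator of a real photon in a constant uniform
magnetic field is brought to an exact form in which all pair-creation
singularities are contained in one finite sum of polylogarithms. The sum runs
over the Landau level of one particle only, and the rest is given by
absolutely convergent integrals. For any fixed field strength this yields a
closed high-energy formula for the effective photon mass. Its error tends to
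zero uniformly in the energy, without averaging and without excluding the
neighbourhoods of the thresholds. Besides the crossed-field terms the formula
contains a constant, which is found exactly as a function of the field. The
saw-tooth part has mean size proportional to $k_\perp^{-1/2}$. It is produced
by pairs with one particle on a low level, is asymptotically the same for both
polarizations, and has a limit distribution.
\end{abstract}

1. Magnetic fields comparable with $H_0=m^2/e=4.41\cdot10^{13}$~G
($\hbar=c=1$), and much stronger ones, are attributed to pulsars and magnetars
\cite{DT}. A photon crossing such a field acquires an effective mass, and at
$k_\perp>2m$ it can turn into a pair. Both effects are described by the
polarization operator, whose proper-time form was found by Adler \cite{Adler},
by Batalin and Shabad \cite{BS}, and by Baier, Katkov and Strakhovenko
\cite{BKS}. The operator has inverse square root singularities at the
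thresholds of pairs of Landau levels \cite{Shabad}. They give the pair
creation probability its saw-tooth shape \cite{DH,BK}.

The explicit formulas known above threshold are double sums over the levels of
the two particles. Hattori and Itakura \cite{HI} obtained an infinite double
series. Its subtraction and numerical convergence were studied in \cite{IKST},
and the case of a medium in \cite{FHU}. Katkov \cite{K14,K15} separated the
singular part on the mass shell. With $\zeta=k_\perp^2/2eH$, his
spectral-integral representation contains of order $\zeta^2$ singular terms
and of order $\zeta$ principal-value double integrals. For $\zeta\gg1$ one
normally uses instead the quasiclassical, or crossed-field, approximation
\cite{Ritus,TE}, whose range is discussed in \cite{BK,Karb}. It has no
singularities and cannot be accurate at all energies. Baier and Katkov
\cite{BK} found numerically that it is close to the exact probability averaged
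over energy. We know of no estimate of its difference from the unaveraged
operator.

In this paper we obtain three results. The first is the exact representation
(\ref{exact}), valid at all energies and field strengths, in which the
singularities are carried by at most $4\zeta/9+1$ terms and no principal
values occur. The second is the closed formula (\ref{smooth}), (\ref{main}),
which holds uniformly at high energy, arbitrarily close to the thresholds
included. The third is the law (\ref{law}), which gives the exact order and
the distribution of the saw-tooth oscillations. The summation over periods of
the proper time is taken from \cite{BK,K14}; here it is applied to the proper
time of the faster particle alone. Harmonic series of the resulting kind are
familiar from magnetic oscillations in metals \cite{LK}. The passage to a
limit distribution follows the scheme used by Heath-Brown for lattice point
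problems \cite{HB}.

\medskip
2. Let $\kappa_2$ and $\kappa_3$ be the eigenvalues of the operator on the
mass shell. The electric vector of mode 3 lies in the plane of $\mathbf{k}$
and $\mathbf{H}$, and that of mode 2 is perpendicular to it. The refractive
index is $1-\re\kappa_i/2\omega^2$, and the probability of pair creation per
unit length is $-\im\kappa_i/\omega$. We put
\begin{equation}
\mu=\frac{H}{H_0},\qquad r=\frac{k_\perp^2}{4m^2},\qquad
\zeta=\frac{2r}{\mu},\qquad M=\frac1{2\mu}.
\end{equation}
The result of \cite{BKS} can be written as
\begin{equation}
\kappa_i=\frac{\alpha eH}{2\pi}K_i,\qquad
K_i=\zeta\int_0^1dy\int_0^{\ii\infty+0}d\tau\,F_i\,e^{\zeta\varphi-M\tau},
\qquad \varphi=y(1-y)\tau-h,
\label{start}
\end{equation}
where, with $t=y\tau$, $v=1-2y$ and $c=\coth(\tau/2)$,
\begin{align}
h&=\sinh t-c(\cosh t-1), & s&=\cosh t-c\sinh t,\nonumber\\
F_2&=-h(1-ch)-s(s-v)c, & F_3&=-h-v(s-v)c.
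\label{F}
\end{align}
The contour passes to the right of the points $\tau=2\pi\ii n$, and
$M\to M-\ii0$. The form quoted in \cite{K14} is recovered by setting
$\tau=2\ii x$ and using
\[
s=\frac{\sinh(v\tau/2)}{\sinh(\tau/2)},\qquad
c-h=\frac{\cosh(v\tau/2)}{\sinh(\tau/2)},\qquad 1-s^2=2ch-h^2 .
\]
We shall also need the relation
\begin{equation}
\frac1h=\frac1t+\frac1{\tau-t}+\ell(t)+\ell(\tau-t),\qquad
\ell(z)=\frac12\coth\frac z2-\frac1z .
\label{ell}
\end{equation}

\medskip
3. Fix a smooth function $q(y)$ with $0\le q\le1$, $q(y)+q(1-y)=1$ and $q=0$
for $y\ge2/3$. The integrand of (\ref{start}) is symmetric under $y\to1-y$, so
we may insert the factor $2q(y)$. Put $\delta=\zeta^{-1/2}$. For each $y$ we
let $t$ run along the segment from $0$ to $\delta+\ii\pi$ and then vertically
upward. The segment gives
\begin{equation}
S_i=2\zeta\int_0^1q(y)\,dy\int_0^{(\delta+\ii\pi)/y}d\tau\,
F_i\,e^{\zeta\varphi-M\tau}.
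\label{S}
\end{equation}
This integral converges absolutely and is a smooth function of $\zeta>0$.

On the vertical part we expand $F_ie^{-\zeta h}$ in powers of $w=e^{t-\tau}$
at fixed $t$ and $v$. The power $k$ is the Landau level of one particle, and
the expansion coefficient is $2\pi\ii$-periodic in $t$. It is multiplied by
$e^{\nu t}$, where
\begin{gather}
\nu=\zeta+k-\zeta y-\ve_k^2/y=\nu_k-\xi,\qquad
\xi=\bigl(\sqrt{\zeta y}-\ve_k/\sqrt y\,\bigr)^2,\nonumber\\
\ve_k=\sqrt{k+M},\qquad y_k=\ve_k/\sqrt\zeta,\qquad
\nu_k=\zeta+k-2\ve_k\sqrt\zeta .
\label{nu}
\end{gather}
For $y_k<1$ and an integer $l\ge0$, the condition $\nu_k=l$ is the threshold
condition $\sqrt\zeta=\ve_k+\ve_l$. Treating $t$ and $\tau$ as independent
variables and $v$ as a parameter, define
\begin{equation}
\av f=\int_{\delta-\ii\pi}^{\delta+\ii\pi}\frac{dt}{2\pi\ii}
\int_{\rho-\ii\pi}^{\rho+\ii\pi}\frac{d\tau}{2\pi\ii}\,f\,e^{E},\qquad
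E=(\nu-k)t+k\tau-\zeta h,
\label{avg}
\end{equation}
with any $\rho>0$. Cutting the vertical line into periods, we find
\begin{equation}
K_i-S_i=4\pi\ii\sum_{k\ge0}\sum_{a\ge1}\int_0^1\frac{dy}{y}\,q(y)\,
\zeta\av{F_i}\,e^{2\pi\ii a\nu}.
\label{periods}
\end{equation}
The choice $\rho=4\delta/3$ shows that, at fixed $\zeta$ and $y\le2/3$,
$\av{F_i}$ decreases at least as $\exp(-\delta\ve_k^2/9y)$. The sum over $k$
and the integral at $y\to0$ therefore converge rapidly.

We take $\xi$ as the integration variable. Each $\xi>0$ corresponds to two
points,
\begin{equation}
y_\pm=y_k+\frac{\xi+g}{2\zeta},\qquad
g=\nu-k-\zeta v=\pm\sqrt{\xi\bigl(\xi+4\ve_k\sqrt\zeta\bigr)},\qquad
\frac{dy}{y}=\frac{d\xi}{g}.
\end{equation}
The integral in (\ref{periods}) becomes
$e^{2\pi\ii a\nu_k}\int_0^\infty G_{ik}(\xi)\,\xi^{-1/2}e^{-2\pi\ii a\xi}d\xi$,
where
\begin{equation}
G_{ik}(\xi)=\bigl(\xi+4\ve_k\sqrt\zeta\bigr)^{-1/2}
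\sum_\pm q(y_\pm)\,\zeta\av{F_i}\big|_{v=1-2y_\pm}.
\label{G}
\end{equation}
The sum is even in $g$, so $G_{ik}$ is smooth on $\xi\ge0$. Integration by
parts in the manner of Erd\'elyi \cite{Erd} gives
\begin{align*}
\int_0^\infty G\,\xi^{-1/2}e^{-2\pi\ii a\xi}d\xi
&=\sum_{n=0}^N\frac{\Gamma(n+\frac12)\,G^{(n)}(0)}{n!\,(2\pi\ii a)^{n+1/2}}\\
&\quad+\int_0^\infty d\xi\,\frac{G^{(N+1)}(\xi)}{N!}
\int_\xi^{\xi-\ii\infty}(z-\xi)^Nz^{-1/2}e^{-2\pi\ii az}dz .
\end{align*}
Since $|z|\ge|z-\xi|$, the inner integral is at most
$\Gamma(N+\frac12)(2\pi a)^{-N-1/2}$ in modulus. For $N\ge1$ all terms except
$n=0$ are thus absolutely summable over $a$.

The shift $M\to M-\ii\epsilon$ inserts the factor
$\exp[\epsilon(\ii t-2\pi a)/y]$ in (\ref{periods}). Its $y$ derivatives are
bounded by powers of $1/y$, uniformly in $a$ and $0<\epsilon\le1$. Hence the
limit $\epsilon\to0$ is dominated in the summable terms, and for $n=0$ it
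amounts to Abel summation. With $\Li_p(z)=\sum_{a\ge1}z^a/a^p$ we obtain, for
every $N\ge1$, every $M>0$ and every $\zeta>0$ other than a threshold,
\begin{equation}
K_i=S_i+\sum_{k:\;y_k<2/3}\;\sum_{n=0}^N
V_{ik}^{(n)}\Li_{n+1/2}\bigl(e^{2\pi\ii\nu_k}\bigr)+R_i^{(N)},
\label{exact}
\end{equation}
where
\begin{align}
V_{ik}^{(n)}&=\frac{2\,\Gamma(n+\frac12)}{n!}\,(2\pi\ii)^{1/2-n}\,
G_{ik}^{(n)}(0),\nonumber\\
R_i^{(N)}&=\frac{4\pi\ii}{N!}\sum_{k\ge0}\int_0^\infty d\xi\,
G_{ik}^{(N+1)}(\xi)\int_\xi^{\xi-\ii\infty}
\frac{(z-\xi)^Nz^{-1/2}\,dz}{e^{2\pi\ii(z-\nu_k)}-1},\nonumber\\
\bigl|R_i^{(N)}\bigr|&\le2\sum_{k\ge0}\int_0^\infty
\bigl|G_{ik}^{(N+1)}(\xi)\bigr|\,d\xi .
\label{R}
\end{align}
The remainder and the terms with $n\ge1$ are continuous in $\zeta$. All the
divergences are in $\Li_{1/2}$.

The coefficient of $\Li_{1/2}$ can be expressed through Laguerre polynomials.
We have $\partial_th=s$, $\partial_ts=h-c$ and
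$(\partial_t+2\partial_\tau)h=1-ch$. Integration by parts in (\ref{avg}) then
gives, up to boundary terms at $\im t=\pm\pi$,
\[
\zeta\av{sf}=(\nu-k)\av f+\av{\partial_tf},\qquad
\zeta\av{(1-ch)f}=(\nu+k)\av f+\av{(\partial_t+2\partial_\tau)f}.
\]
Using the first identity with $f=c$ and $f=sc$, and the second with $f=h$, we
get
\begin{align}
\zeta\av{F_3}&=-\zeta\av h-vg\av c,\nonumber\\
\zeta\av{F_2}&=-(\nu+k)\av h+\av{c^2-1}-g\,\frac{\nu-k}{\zeta}\,\av c .
\label{Fav}
\end{align}
Now complete the $t$ contour by the half-lines $\im t=\pm\pi$,
$\re t<\delta$. The boundary terms then disappear, and the two half-lines
together give a contribution proportional to $\sin\pi\nu$. With $u=e^{-t}$ one
has $h=(1-u)(1-w)/(1-uw)$ and $c^2-1=4uw/(1-uw)^2$. On the completed contour
\begin{equation}
\Bigl\langle\frac1{1-uw}\Bigr\rangle=I_{\nu,k},\qquad
I_{\nu,k}=\frac{e^{-\zeta}\zeta^{\nu-k}k!}{\Gamma(\nu+1)}
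\bigl[L_k^{\nu-k}(\zeta)\bigr]^2,\qquad I_{\nu,-1}=0 .
\end{equation}
For integer $\nu\ge0$ this is the Hille--Hardy formula. It extends to all
$\nu$ because, by Hankel's integral, both sides are
$\zeta^\nu/\Gamma(\nu+1)$ times a polynomial in $\nu$. Since $g=0$ at
$\xi=0$, we find
\begin{equation}
V_{ik}^{(0)}=-2\pi(1+\ii)\,\zeta^{-1/4}\ve_k^{-1/2}q(y_k)\,P_{ik}
+(\text{half-line term}),
\label{V0}
\end{equation}
where
\begin{gather}
P_{3k}=\zeta X_k,\qquad
P_{2k}=(\nu_k+k)X_k-4\sum_{n=1}^kI_{\nu_k-n,k-n},\nonumber\\
X_k=I_{\nu_k,k}-I_{\nu_k-1,k}-I_{\nu_k,k-1}+I_{\nu_k-1,k-1}.
\label{P}
\end{gather}
The half-line term contains $\sin\pi\nu_k$, so its product with $\Li_{1/2}$ is
continuous.

\medskip
4. From now on $\zeta\to\infty$ at fixed $M$. The sign $\lesssim$ means an
inequality for the modulus, with a constant independent of $\zeta$, $k$ and
the integration variables. The sign $\asymp$ means that it holds both ways.
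Small positive constants are denoted by $c_0,c_1$.

Let $t=\sigma+\ii\theta$, $\re\tau=\rho$, $\psi=\arg\sinh(\tau/2)$ and
$\psi_0=\arg\sinh(t/2)$. Then
\[
c=\coth\rho+\frac{e^{-2\ii\psi}}{\sinh\rho},\qquad
\cosh t-1=(\cosh\sigma-\cos\theta)\,e^{2\ii\psi_0}.
\]
Substitution in (\ref{F}) gives the identity
\[
\re h=h_0+\frac{(1-\cos\theta)\,[\cosh(\rho-\sigma)-1]
+2(\cosh\sigma-\cos\theta)\sin^2(\psi-\psi_0)}{\sinh\rho},
\]
where $h_0$ is the value of $h$ at $t=\sigma$, $\tau=\rho$. We estimate $h_0$
by (\ref{ell}), using $0<\ell(z)<\min(z/12,1/2)$ for $z>0$. For
$0<\sigma\le\min(1,3\rho/4)$ and $|\theta|\le\pi$ this gives
\begin{equation}
\re h\ge\sigma\Bigl(1-\frac\sigma\rho\Bigr)
+(c_0\theta^2-\sigma^2)\min(\rho,1)
+c_0\frac{|t|^2\sin^2(\psi-\psi_0)}{\sinh\rho}.
\label{key}
\end{equation}
We call a contribution to $G_{ik}$ negligible if it and each of its $\xi$
derivatives are $O(\exp[-c_1\delta(\zeta+k+\xi)])$.

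First let $y_k>3/4$. Only $y=y_-\le2/3$ contributes, and
$\ve_k^2/81y\le\xi\le\ve_k^2/y$. With $\sigma=\delta$ and $\rho=4\delta/3$,
Eq.~(\ref{key}) gives
\[
\re E\le O(1)+\delta\Bigl(\frac34-y\Bigr)
\Bigl(\zeta-\frac{4\ve_k^2}{3y}\Bigr)\le O(1)-\frac{\delta\ve_k^2}{81y}.
\]
These $G_{ik}$ are negligible.

Now let $y_k\le3/4$. If $\sigma=y_k\rho$, then
$(\nu-k)\sigma+k\rho-\zeta\sigma(1-y_k)=-\xi\sigma-M\rho$. By (\ref{key}),
points with $\theta=\pm\pi$ and $\delta\lesssim\sigma\ll1$ therefore give
negligible contributions. This disposes of the boundary terms in (\ref{Fav}).
It also allows us to move the contours in (\ref{avg}) to
\begin{equation}
\rho=\ve_k^{-2/3},\qquad\sigma=y_k\rho=\ve_k^{1/3}\zeta^{-1/2},\qquad
\zeta\sigma^2\rho=1 .
\label{cont}
\end{equation}
Here $\rho$ is bounded. Put $T=|t|/\sigma$ and
$U=T|\sin(\psi-\psi_0)|/\rho$. Then
\begin{equation}
\re E\le O(1)-\xi\sigma-c_1(T^2+U^2),\qquad \tau\lesssim\rho\,(T+U).
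\label{gauss}
\end{equation}
The first inequality is (\ref{key}). The second is evident if $|\theta|>1$,
since then $T\gtrsim1/\rho$. For $|\theta|\le1$ we have
$\cos\psi_0\gtrsim1/T$. If $|\sin(\psi-\psi_0)|>\frac12\cos\psi_0$, then
$U\gtrsim1/\rho$ and it is again evident. Otherwise $\cos\psi\gtrsim1/T$, and
it follows from $|\sinh(\tau/2)|\cos\psi\le\sinh(\rho/2)$.

The measure is
$|d\tau|=4|\sinh(\tau/2)|^2d\psi/\sinh\rho\lesssim\rho(T+U)^2d\psi$. The
Gaussian factors in (\ref{gauss}) have widths $\sigma$ in $\theta$ and at most
$\rho$ in $\psi$. Consequently
\begin{equation}
f\lesssim f_0\,(T+U)^n\quad\text{implies}\quad
\av f\lesssim f_0\,\sigma\rho^2e^{-\xi\sigma}.
\label{torus}
\end{equation}
Since $c\lesssim1/\rho$ and $h\lesssim\sigma T^2$, we obtain
\[
\zeta\av h\lesssim\rho\,e^{-\xi\sigma},\qquad
\av c\lesssim\sigma\rho\,e^{-\xi\sigma},\qquad
\av{c^2-1}\lesssim\sigma e^{-\xi\sigma}.
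\]
A derivative with respect to $\xi$ inserts $-t$, and so gains a factor
$\sigma$.

We now substitute (\ref{Fav}) in (\ref{G}). The function $q$ enters through
$q(y_+)+q(y_-)$ and through the divided differences of $q$ and $qv$ at
$y_\pm$. These are even in $y_+-y_-$. They are therefore smooth functions,
with bounded derivatives, of
\[
y_++y_-=2y_k+\xi/\zeta,\qquad (y_+-y_-)^2=(\xi/\zeta)(4y_k+\xi/\zeta).
\]
The divided differences are multiplied by $g^2\av c/\zeta$, and
$g^2\sigma\rho/\zeta\lesssim\rho(\xi\sigma+\xi^2\sigma^2)$. Differentiation of
the explicit factors also gains at least $\sigma$, because $1/\zeta$ and
$1/(\ve_k\sqrt\zeta)$ are $O(\sigma)$. Hence
\begin{equation}
G_{ik}^{(n)}(\xi)\lesssim\zeta^{-1/4}\ve_k^{-7/6}\sigma^ne^{-\xi\sigma/2},
\qquad V_{ik}^{(n)}\lesssim\zeta^{-1/4}\ve_k^{-7/6}\sigma^n .
\label{Vb}
\end{equation}
Summation over $k\le\zeta$ gives, uniformly in $\zeta$,
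\begin{equation}
\sum_k\bigl|V_{ik}^{(N)}\bigr|+\bigl|R_i^{(N)}\bigr|
\lesssim\zeta^{1/6-N/3}.
\label{Rb}
\end{equation}
Thus the remainder in (\ref{exact}) can be made smaller than any given power
of the energy.

It remains to bound the half-line term in (\ref{V0}). On the half-lines
$t=\sigma'\pm\ii\pi$ we take $\rho=\ln2$, so that $\re c\ge1/3$ and
$\re h\ge2/3-\sinh\sigma'$. For $y_k\le2/3$ we have $k\le4\zeta/9$ and
$-\zeta/3\le\nu_k-k\le\zeta$. It follows that
$\re E\le-\zeta/3-\frac23\zeta\sinh|\sigma'|+O(\sqrt\zeta)$. The half-line
term is $O(e^{-\zeta/4}|\sin\pi\nu_k|)$.

\medskip
5. We turn to $S_i$. Choose $\Theta\ge\pi$ with $c_0\Theta^2\ge2$. In
(\ref{S}) let $t$ run along the ray $\theta=\Theta\sigma$ up to $\theta=\pi$,
and then horizontally to $\delta+\ii\pi$. By (\ref{key}) the horizontal piece
contributes $O(e^{-c_1\sqrt\zeta})$. On the ray,
\begin{equation}
\re\varphi\le-c_1|t|^2\beta,\qquad\beta=\min(|\tau|,1).
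\label{ray}
\end{equation}
There we also have $t\lesssim\beta$, $c\lesssim1/\beta$, $h\lesssim|t|$, and
\[
\ell(t)=y\ell(\tau)+O(|t|\beta^2),\qquad
\ell(\tau-t)=(1-y)\ell(\tau)+O(|t|\beta^2).
\]
Put $b=y(1-y)$. Equation (\ref{ell}) and the definition of $s$ give
\[
\varphi=b\tau h\,[\ell(t)+\ell(\tau-t)],\qquad
s-v=2h\,[y\ell(t)-(1-y)\ell(\tau-t)].
\]
So $h=b\tau+O(|t|^2\beta)$ and $s-v=-2vb\tau\ell(\tau)+O(|t|^2\beta^2)$. We
also use $v^2=1-4b$, $2c\ell(\tau)=\frac13+O(\beta^2)$,
$b\tau c=2b+O(|t|\beta)$ and $F_2=F_3+h^2c-(s-v)^2c$. The result is
\begin{gather}
\varphi=b^2\lambda+O(|t|^3\beta^2),\qquad
F_i=-b\tau\,(f+d_ib)+O(|t|^2\beta),\nonumber\\
\lambda=\tau^2\ell(\tau),\qquad f=1-2c\ell(\tau),\qquad
d_2=-\tfrac23,\qquad d_3=\tfrac43 .
\label{model}
\end{gather}
Letting $y\to0$ in (\ref{ray}) shows that $\re\lambda\le-c_1|\lambda|$ on the
whole ray, with $|\lambda|\asymp|\tau|^2\beta$. The error made by keeping only
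the leading terms of (\ref{model}) is therefore at most of order
\[
\zeta\int_0^1dy\int|d\tau|\,|t|^2\beta\,
e^{-c_1\zeta|t|^2\beta-c_1|\tau|}\lesssim\zeta^{-1/3}.
\]
Here $|\tau|<1$ gives $\zeta^{-1/3}\int y^{-2/3}dy$, and $|\tau|>1$ gives
$O(\zeta^{-1/2})$.

After this replacement the ray can be extended to infinity with an
exponentially small error, and $q$ drops out by symmetry. Put
$\Omega=e^{-\ii\pi}\zeta$. The Mellin representation of
$\exp(-\Omega b^2\lambda)$ gives, up to $O(\zeta^{-1/3})$,
\begin{gather}
S_i=\int\frac{dp}{2\pi\ii}\,\Gamma(p)\,\Omega^{1-p}
\bigl[\mathrm B(2-2p,2-2p)\,\mathcal M_1
+d_i\,\mathrm B(3-2p,3-2p)\,\mathcal M_0\bigr],\nonumber\\
\mathcal M_n(p)=\int_0^\infty\tau f^n\lambda^{-p}e^{-M\tau}d\tau,\qquad
0<\re p<\tfrac23 .
\end{gather}
The integrand decreases exponentially in $|\im p|$, because
$|\arg(\Omega\lambda)|$ stays below $\pi/2$ on the ray. In evaluating
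$\mathcal M_n$ the ray may be turned to the real axis, since
$\re\ell(\tau)>0$ for $\re\tau>0$.

At small $\tau$ we have $f=\frac23+O(\tau^2)$ and
$\lambda=\tau^3/12+O(\tau^5)$. Hence
$\mathcal M_n-(\frac23)^n12^p\,\Gamma(2-3p)M^{3p-2}$ is regular for
$\re p<4/3$, and the next pole, at $p=4/3$, is simple. Near $p=1$,
\begin{gather*}
\mathcal M_1=\frac{8M}3\Bigl[\frac1{p-1}+\ln(12M^3)+3\gamma_E-3\Bigr]
+\mathcal J+O(p-1),\\
\mathcal M_0=\frac{4M}{p-1}+O(1),\qquad
\mathrm B(2-2p,2-2p)=\frac1{1-p}+O(p-1),\\
\mathcal J=\int_0^\infty d\tau\,e^{-M\tau}
\Bigl[\frac{f}{\tau\ell(\tau)}-\frac8{\tau^2}\Bigr],
\end{gather*}
where $\gamma_E$ is Euler's constant. We shift the contour to $\re p=7/5$. The
poles at $p=2/3$ and $p=1$ give
\begin{align}
S_i={}&\frac{12^{2/3}\Gamma^3(2/3)}{3\,\Gamma(4/3)}
\Bigl(\frac23+\frac{d_i}7\Bigr)\Omega^{1/3}\nonumber\\
&-\frac{8M}3\Bigl[\ln\frac{\Omega}{12M^3}-2\gamma_E+3+\frac{3d_i}2\Bigr]
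+\mathcal J+O(\zeta^{-1/3}).
\label{Sas}
\end{align}
The integral $\mathcal J$ is simplified by the identity
$(\tau\ell)'=\tau f/4$. In terms of $\chi=2\mu\sqrt r$, the smooth part of the
effective mass is
\begin{equation}
\frac{\kappa_i^{\rm sm}}{\alpha m^2}
=a_ie^{-\ii\pi/3}\chi^{2/3}
-\frac2{3\pi}\Bigl[\ln\frac{\chi^2}3-\ii\pi-2\gamma_E+b_i\Bigr]+\mu\,C(\mu),
\label{smooth}
\end{equation}
where $b_2=2$, $b_3=5$ and
\begin{gather}
\frac{a_2}2=\frac{a_3}3=
\frac{2\cdot3^{2/3}\,\Gamma^3(2/3)}{7\pi\,\Gamma(1/3)}\simeq0.175,\nonumber\\
C(\mu)=\frac1\pi\int_0^\infty\frac{dx}x\,e^{-x/\mu}\,
\frac d{dx}\ln\frac{x\coth x-1}{x^2}.
\label{C}
\end{gather}
Combining this with (\ref{exact}), (\ref{V0}) and (\ref{Rb}) at $N=1$, we
arrive at the formula
\begin{equation}
\boxed{\;\kappa_i=\kappa_i^{\rm sm}
-\frac{(1+\ii)\,\alpha eH}{\zeta^{1/4}}\sum_k
\frac{q(y_k)P_{ik}}{\sqrt{\ve_k}}\,
\Li_{1/2}\bigl(e^{2\pi\ii\nu_k}\bigr)
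+\alpha eH\,O(\zeta^{-1/6}).\;}
\label{main}
\end{equation}
It holds for every fixed $\mu>0$. The error is uniform in $\zeta$ and does not
grow near the thresholds. If the $\Li_{3/2}$ terms of (\ref{exact}) are kept,
it is reduced to $O(\zeta^{-1/3})$.

\medskip
6. Let us find the size of the saw-tooth part
$\Delta_i=(\kappa_i-\kappa_i^{\rm sm})/\alpha eH$. A bar will denote the mean
over $Z\le\zeta\le2Z$. We use the first moment, since $|\Li_{1/2}|^2$ is not
integrable on the unit circle. We need two more properties of the weights.

The first is their limit at fixed $k$. Put $t=z/\sqrt\zeta$ at $\xi=0$. Then
$\sqrt\zeta\,h\to z$ and $E\to cz^2/2-2\ve_kz+k\tau$, and (\ref{gauss})
provides a majorant. The integral over $z$ is Gaussian, and
$\av{c^2-1}\to0$. So both $P_{2k}$ and $P_{3k}$ tend to
\begin{equation}
p_k=\sqrt{\frac2\pi}\,\frac{\ve_k}{k!}\,\frac{d^k}{dw^k}
\Bigl[\Bigl(\frac{1-w}{1+w}\Bigr)^{3/2}
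\exp\Bigl(-2\ve_k^2\,\frac{1-w}{1+w}\Bigr)\Bigr]_{w=0}.
\label{pk}
\end{equation}
In particular $p_0=\sqrt{2M/\pi}\,e^{-2M}$.

The second property is smoothness. At $\xi=0$, with $\ve=\ve_k$,
\[
E=\frac{(\sqrt\zeta\,t-\ve\tau)^2}{\tau}
+\zeta\Bigl[t^2\ell(\tau)+t-\sinh t
+c\Bigl(\cosh t-1-\frac{t^2}2\Bigr)\Bigr]-M\tau .
\]
The operators $\zeta\partial_\zeta-\frac12t\partial_t$ and
$\ve\partial_\ve+y_k\tau\partial_t$ annihilate the first term. Any product of
them, applied to the other terms, gives a quantity bounded by a power of
$T+U$, because $\zeta\sigma^2\rho=1$ and $y_k\tau\lesssim\sigma(T+U)$. Applied
to $t$ or $h$, it gives $\sigma$ times such a quantity. The derivatives
$\partial_t$ are removed by integration by parts, and (\ref{torus}) applies.
Therefore, apart from terms smaller than any power of $\zeta$, the bound
(\ref{Vb}) for $V_{ik}^{(n)}$ survives any number of operations
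$\zeta\partial_\zeta$. For $k\gtrsim\zeta^{1/4}$ we extend the right-hand
sides of (\ref{Fav}) to real $k$, using the contours (\ref{cont}). The bound
then survives $\ve\partial_\ve$ as well, since by (\ref{gauss}) the end points
$\im\tau=\pm\pi$ contribute only $O(\exp(-c_1k^{2/3}))$.

We now show that a dyadic block $k\asymp Q$ satisfies
\begin{equation}
\overline{\Bigl|\sum_{k\asymp Q}V_{ik}^{(0)}
\Li_{1/2}\bigl(e^{2\pi\ii\nu_k}\bigr)\Bigr|}
\lesssim Z^{-1/4}Q^{-1/100}.
\label{block}
\end{equation}
For $Q>Z^{1/4}$ the blocks are defined by a smooth partition of unity. By
(\ref{Vb}) the weights are $O(Z^{-1/4}Q^{-7/12})$. Partial summation gives
\[
\sum_{a>A}a^{-1/2}e^{2\pi\ii a\nu}\lesssim
\min\bigl(\|\nu\|^{-1/2},A^{-1/2}\|\nu\|^{-1}\bigr),
\]
where $\|\nu\|$ is the distance to the nearest integer. Also
$d\nu_k/d\zeta=1-y_k\ge1/3$. So the harmonics $a>Q^{6/7}$ contribute
$O(Z^{-1/4}Q^{-1/84}\ln2Q)$ to (\ref{block}). For the other harmonics we
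estimate the mean square, taken with a smooth window in $\zeta$.

Let $Q\le Z^{1/4}$. Then $ay_k\ll1$. The derivative of $a\nu_k-a'\nu_{k'}$ is
at least $1/2$ in modulus if $a\ne a'$. It is at least of order $Z^{-5/8}$ if
$a=a'$ and $k\ne k'$. Repeated integration by parts removes all the cross
terms. The diagonal is $O(Z^{-1/2}Q^{-1/6}\ln2Q)$, which is enough.

Let $Q>Z^{1/4}$, and take a dyadic range $a\asymp A\le Q^{6/7}$. We apply
Poisson summation in $k$, with dual index $a+j$. The phase is quadratic in
$\ve$:
\[
a\zeta-2a\ve\sqrt\zeta+(a+j)k
=\frac{aj}{a+j}\,\zeta-(a+j)M
+(a+j)\Bigl(\ve-\frac{a\sqrt\zeta}{a+j}\Bigr)^2 .
\]
Only $j\asymp B=A\sqrt{Z/Q}$ matter; the others are removed by integration by
parts. The Fresnel integral over $\ve$ is $O(Z^{-1/4}Q^{-7/12}\sqrt{Q/B})$,
and this bound survives the operations $\zeta\partial_\zeta$. Two terms thus
interfere only if their frequencies $aj/(a+j)\asymp A$ differ by less than
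$Z^{\eta-1}$, where $\eta>0$ is arbitrarily small. The mean square is
therefore
\begin{equation}
\lesssim Z^{-1/2}Q^{-1/6}\,\frac{\mathcal N}{AB},
\label{ms}
\end{equation}
where $\mathcal N$ is the number of solutions of
\begin{equation}
\Bigl|\frac1a+\frac1j-\frac1{a'}-\frac1{j'}\Bigr|\lesssim
\gamma=\frac{Z^{\eta}}{ZA^2},\qquad a,a'\asymp A,\quad j,j'\asymp B .
\label{count}
\end{equation}

For $Q\le Z^{3/5}$ we count the solutions directly. If $a=a'$, then
$|j-j'|\lesssim\gamma B^2\ll1$, which gives $O(AB)$ solutions. If $p=a'-a$ is
not zero, then $p\lesssim A^2/B$, so there are $O(A^3/B)$ pairs $(a,a')$. The
integer $n=pjj'-aa'(j-j')$ is $O(Z^{\eta-1}B^2)$, and
\[
(pj+aa')(pj'-aa')=pn-(aa')^2 .
\]
Neither factor vanishes, since otherwise the left side of (\ref{count}) would
equal $1/j$ or $1/j'$, while $\gamma B\ll1$. By the divisor bound each $n$
gives $O(Z^\eta)$ pairs $(j,j')$. Hence
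\[
\mathcal N\lesssim Z^{2\eta}AB\,(1+A^2/Z)\lesssim Z^{2\eta}AB\,Q^{1/21}.
\]

For $Q>Z^{3/5}$ we use Theorem 2 of Robert and Sargos \cite{RS}. It states
that, for real $\vartheta\ne0,1$, the number of integer quadruples in $(X,2X]$
with
$|n_1^\vartheta+n_2^\vartheta-n_3^\vartheta-n_4^\vartheta|\le\epsilon
X^\vartheta$ is $O(X^{2+\eta}+\epsilon X^{4+\eta})$. The Fej\'er kernel gives
\[
\mathcal N\lesssim\gamma\int_{|x|<1/\gamma}
\Bigl|\sum_ae^{2\pi\ii x/a}\Bigr|^2\Bigl|\sum_je^{2\pi\ii x/j}\Bigr|^2dx .
\]
We apply the Cauchy--Schwarz inequality. The same kernel bounds each fourth
moment by a number of quadruples, and the theorem with $\vartheta=-1$ yields
\begin{align*}
\mathcal N&\lesssim Z^{\eta}(A^2+\gamma A^5)^{1/2}(B^2+\gamma B^5)^{1/2}\\
&\lesssim Z^{2\eta}AB\,(1+B/Q)^{1/2}\lesssim Z^{2\eta}AB\,Q^{2/21}.
\end{align*}
In both cases (\ref{ms}) is $O(Z^{2\eta-1/2}Q^{-1/14})$. There are $O(\ln Z)$
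ranges $A$, and $Q>Z^{1/4}$. Taking $\eta$ small proves (\ref{block}).

Now use (\ref{exact}) with $N=2$. The same argument applies to the
$\Li_{3/2}$ terms, which have the additional factor $\sigma\lesssim Z^{-1/3}$.
The $\Li_{5/2}$ terms, the remainder and the error in (\ref{Sas}) are
$O(Z^{-1/3})$. Summing (\ref{block}) over the blocks with $k\ge Q$, and using
(\ref{pk}) for $k<Q$, we obtain
\begin{equation}
\boxed{\;\limsup_{Z\to\infty}\,
\overline{\Bigl|\zeta^{1/4}\Delta_i+(1+\ii)\sum_{k<Q}
\frac{p_k}{\sqrt{\ve_k}}\,\Li_{1/2}\bigl(e^{2\pi\ii\nu_k}\bigr)\Bigr|}
\lesssim Q^{-1/100}.\;}
\label{law}
\end{equation}
The oscillations are thus produced by pairs with one particle on a low level,
and to leading order they do not depend on the polarization.

The mean of $\exp(2\pi\ii\sum n_k\nu_k)$, with integer $n_k$, equals one if
$\sum n_k=\sum n_k\ve_k=0$, and tends to zero otherwise. By Weyl's criterion
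any finite set of the phases $\nu_k$ modulo one has a limit distribution. The
function $|\Li_{1/2}|^{3/2}$ is integrable on the circle. It follows from
(\ref{law}) that $\zeta^{1/4}\Delta_i$ has a limit distribution too, and that
its mean modulus converges. For transcendental $\mu$ the numbers $\ve_k$ are
linearly independent over the rationals, and the limiting phases are
independent and uniform. Averaging the sum in (\ref{law}) against
$e^{-2\pi\ii\nu_0}$ picks out the term $k=0$, $a=1$. Hence, for every $\mu$,
\begin{equation}
\frac2{\sqrt\pi}\,M^{1/4}e^{-2M}\le
\lim_{Z\to\infty}\overline{\zeta^{1/4}|\Delta_i|}<\infty .
\label{size}
\end{equation}
The same holds for $\re\Delta_i$ and $\im\Delta_i$ separately, with half the
lower bound. So the exponent $1/4$ is exact for both the refractive index and
the probability. Outside a set of energies whose relative measure tends to
zero, the smooth formula (\ref{smooth}) holds without any averaging, with
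relative error $O(r^{-7/12+\eta})$.

\medskip
7. Let us compare these formulas with known ones. Near $\nu_k=l$ we have
$\Li_{1/2}(e^{2\pi\ii\nu_k})\simeq e^{\ii\pi/4}[2(\nu_k-l)]^{-1/2}$. The terms
$(l,k)$ and $(k,l)$ have the same $P_{ik}$ at threshold, and their factors $q$
add up to one. Their sum is
\begin{equation}
\kappa_i\simeq-\ii\alpha m^2\mu^2\Bigl(1-\frac{\delta_{lk}}2\Bigr)
\frac{P_{ik}}{\sqrt{g_{lk}}},\qquad
g_{lk}=r^2-[1+(l+k)\mu]\,r+\frac{(l-k)^2\mu^2}4 .
\end{equation}
At the thresholds $(l,k)=(0,0)$, $(1,0)$ and $(1,1)$, Eq.~(\ref{P}) gives
respectively
\begin{align*}
e^\zeta P_{2k}&=0,\quad\zeta-1,\quad2\zeta(\zeta-4);\\
e^\zeta P_{3k}&=\zeta,\quad\zeta(\zeta-1),\quad\zeta(\zeta^2-4\zeta+2).
\end{align*}
These values agree with the coefficients $D_2$ and $D_3$ of \cite{K14}, through
$\mu P_{ik}=2e^{-\zeta}\zeta^{l-k}(k!/l!)\,D_i$.

The first two terms of (\ref{smooth}) depend only on $\chi$. They are the
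large-$\chi$ expansion of the crossed-field result. The first coincides with
Eq.~(28) of \cite{K15}, and the imaginary part, averaged over polarizations,
coincides with Eq.~(3.8) of \cite{BK}. The real term $\mu C(\mu)$ is absent
from that approximation. At $\mu\ll1$ it equals $-2\mu^2/15\pi$. At $\mu\gg1$
the product expansion of $x\coth x-1$ gives
\[
C(\mu)\to\sum_{n\ge1}\Bigl(\frac1{x_n}-\frac1{\pi n}\Bigr)\simeq-0.18,
\]
where $x_n$ are the positive roots of $\tan x=x$. In a superstrong field this
term grows linearly with $H$.

All the results refer to the one-loop operator on the mass shell, with no
radiative widths of the levels. The representation (\ref{exact}) is exact for
all $r$ and $\mu$. The estimates (\ref{main}) and (\ref{law}) are taken at
fixed $\mu$, and we have not followed the dependence of their constants on
$\mu$.

\end{document}
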